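\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\toto}{\rightrightarrows}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Algebraic symplectic groupoids over Poisson CGL extensions}
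\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu, Mouquin and Yu constructed algebraic Poisson and symplectic groupoids over the generalized Schubert cells of a complex semisimple Lie group. We construct such groupoids, with affine total spaces, over every Poisson CGL extension with rational coefficients and integral Cartan numbers, symmetric or not. This includes the cells attached to all symmetrizable generalized Cartan matrices. Integrality can always be arranged when the eigenvalues of the extension agree up to sign. It cannot be omitted: we exhibit a symmetric Poisson CGL extension on $\CC^6$ with integer coefficients that has no Hausdorff symplectic groupoid.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statements of results}

\subsection{Introduction}
A symplectic groupoid is to a Poisson manifold what a Lie group is to a Lie algebra \cite{Kar,We}. M.~Crainic and R.~Fernandes \cite{CF} determined which Poisson manifolds have one. The groupoid supplied by their theory is a quotient of a path space, and even for a polynomial bracket it need be neither algebraic nor Hausdorff. Whether an algebraic Poisson manifold has an algebraic symplectic groupoid is therefore a separate question.

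J.-H.~Lu, V.~Mouquin and S.~Yu answered it for the generalized Schubert cells of a simply connected complex semisimple group with maximal torus $T$. Over each cell they built an algebraic Poisson groupoid which is a single $T$-orbit of symplectic leaves, and they proved that the leaf through the units is an algebraic symplectic groupoid \cite[Theorems 4.4 and 5.1]{LMY}. These groupoids are spaces of flags. Their bases, however, belong to a class that is defined without any group: by \cite{EL} they are \emph{Poisson CGL extensions} in the sense of K.~Goodearl and M.~Yakimov \cite{GY}.

In this paper we extend the two theorems to all Poisson CGL extensions that satisfy an integrality condition. The groupoid is built one coordinate at a time, and only reductive groups of semisimple rank one are used. We also show that the theorems fail for general Poisson CGL extensions.

\subsection{Poisson CGL extensions and root tori}
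Let $T$ be a complex torus with Lie algebra $\ft$, acting on $X=\CC^n$ so that the coordinate $x_k$ has weight $\beta_k$. Set $R_k=\CC[x_1,\dots,x_k]$. A $T$-invariant algebraic Poisson structure $\pi$ makes $X$ a \emph{Poisson CGL extension} if for each $k$
\[
\{x_k,f\}=x_k\,h_k(f)+\delta_k(f),\qquad f\in R_{k-1},
\]
where $\delta_k$ is a locally nilpotent derivation of $R_{k-1}$, and $h_k\in\ft$ has non-zero \emph{eigenvalue} $\lambda_k=\beta_k(h_k)$. We do not assume that $X$ is symmetric in the sense of \cite{GY}.

Equip $\fh=\ft\oplus\ft^*$ with the form $\la(\xi,\zeta),(\xi',\zeta')\ra=\zeta(\xi')+\zeta'(\xi)$, and use it to identify $\fh^*$ with $\fh$. Put
\[
\alpha_k=(-h_k,\beta_k),\qquad \alpha_k^\vee=\frac{2\alpha_k}{\la\alpha_k,\alpha_k\ra}=-\frac{\alpha_k}{\lambda_k}.
\]
The \emph{Cartan numbers} of $X$ are
\[
\la\alpha_j,\alpha_k^\vee\ra=\frac{\beta_j(h_k)+\beta_k(h_j)}{\lambda_k}.
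\]
Such numbers occur in the study of cluster structures on $X$ in \cite{LMa,LLM}.

\begin{definition}
A \emph{root torus} for $X$ is an algebraic torus $H$ with Lie algebra $\fh$ such that every $\alpha_k$ is a character, every $\alpha_k^\vee$ is a cocharacter, and $\ft$ is the Lie algebra of a subtorus. We call $H$ \emph{rational} if $\ft^*$ is also the Lie algebra of a subtorus. \hfill$\diamond$
\end{definition}

The subtorus with Lie algebra $\ft$ acts on $X$ with weights $\alpha_k|_\ft=\beta_k$ and has the same orbits as $T$. Once $H$ is given, we replace $T$ by this subtorus.

\subsection{The Poisson and symplectic groupoids}

\begin{mainthm}\label{A}
Let $(X,\pi)$ be a Poisson CGL extension of dimension $n$ with a root torus $H$.

1) There is an affine algebraic Poisson groupoid $(\Gamma,\Pi)\toto(X,\pi)$ of dimension $2n+\dim T$ with connected fibres. It is a single $T$-leaf, and its orbits are the $T$-leaves of $X$.

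2) $(X,\pi)$ has a holomorphic symplectic groupoid whose total space is Stein, and in particular Hausdorff.

3) If $H$ is rational, the symplectic leaf of $\Gamma$ through the units is closed, and it is an affine algebraic symplectic groupoid over $(X,\pi)$.

A rational root torus exists whenever all $\beta_j(h_k)$ are rational and all Cartan numbers are integers.
\end{mainthm}

Theorem \ref{A} applies to the cells attached in \cite{LMa} to an arbitrary symmetrizable generalized Cartan matrix and an arbitrary word in the simple roots. In finite type it gives back the existence statements of \cite{LMY} quoted above. See \S\ref{ss:ex}.

Say that $T$ is \emph{maximal} if $\beta_k$ is not in the span of $\beta_1,\dots,\beta_{k-1}$ whenever $\delta_k=0$. This can always be achieved by passing to the maximal torus of \cite[\S6]{GY}. Our second result removes the integrality hypothesis in the simply laced case.

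\begin{mainthm}\label{B}
Suppose that $T$ is maximal and that $\lambda_k=\pm1$ whenever $\delta_k\ne0$. Then the $h_k$ can be chosen so that $X$ has a root torus. If $\beta_j(h_k)\in\QQ$ for all $j<k$, the root torus can be taken rational, so $X$ has an affine algebraic symplectic groupoid.
\end{mainthm}

With two different eigenvalues, even part 2) of Theorem \ref{A} can fail. For non-zero integers $d_1,d_2,d_3$, let $X_d$ be $\CC^6$ with coordinates $q_i,p_i$ $(1\le i\le 3)$ and brackets
\begin{equation}\label{eq:weyl}
\begin{gathered}
\{p_i,q_i\}=d_if_i,\qquad\text{where } f_i=1+p_1q_1+\dots+p_iq_i,\\
\{p_i,q_j\}=d_jp_iq_j,\qquad \{p_i,p_j\}=-d_jp_ip_j,\qquad \{q_i,q_j\}=\{q_i,p_j\}=0\qquad (j<i).
\end{gathered}
\end{equation}
This semiclassical limit of a quantized Weyl algebra is a symmetric Poisson CGL extension.

\begin{mainthm}\label{C}
Assume that $d_2$ and $d_3$ divide $d_1$. The following are equivalent.

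a) $d_3$ divides $d_2$.

b) $X_d$ has a rational root torus.

c) $X_d$ has an affine algebraic symplectic groupoid.

d) $T^*X_d$ is the Lie algebroid of a Hausdorff complex Lie groupoid.

In particular, $X_{(2,1,2)}$ has no Hausdorff holomorphic symplectic groupoid.
\end{mainthm}

The hypothesis of Theorem \ref{A} is thus exact on this family. We do not claim that it is necessary for every Poisson CGL extension.

\subsection{Relation to earlier work}
The groupoids of \cite{LMY} generalize those on double Bruhat cells in \cite{LMo}. D.~\'Alvarez \cite{Al1,Al2} obtained groupoids over products of flag varieties from moduli spaces of flat bundles. These constructions all start from a finite dimensional Lie group that governs the whole Poisson structure. The case in which all $\delta_k$ vanish is treated by S.~Li and D.~Rupel \cite{LR}.

Each step of a Poisson CGL extension is a mixed product. Mouquin \cite{Mou} constructed local groupoids over mixed products. \'Alvarez \cite{Al3} recently constructed global ones for quasitriangular Lie bialgebras, assuming that the Lie algebroids of the two actions are integrable. His theorem uses source-simply connected integrations and asserts neither algebraicity nor the Hausdorff property.

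Several ideas below are borrowed. The Lie algebroids $A_Y$ and $L$ are those attached by Lu \cite{Lu} to a Poisson action. Mapping their integrations to a Drinfeld double, and cutting out the symplectic groupoid as the preimage of the dual group, is the method of \cite{BIL,Al3}. Lemma \ref{l:ext} and the gluing in Appendix \ref{app:A} adapt Weil's treatment of birational group laws \cite{Weil}. Appendix \ref{app:B} uses the Cauchon map of \cite{GL} and the recursion for Poisson prime elements of \cite{GY}.

\subsection{Organization of the paper}
In \S\ref{s:gen} we show that a suitable integration of a certain Lie algebroid is automatically a Poisson groupoid. In \S\ref{s:cgl} we construct this integration for Poisson CGL extensions and prove Theorem \ref{A}. Theorem \ref{C} is proved in \S\ref{s:weyl}. The gluing construction needed in \S\ref{s:cgl} is carried out in Appendix \ref{app:A}, and Theorem \ref{B} is proved in Appendix \ref{app:B}.

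\subsection{Notation and basic definitions}
Varieties are complex and separated. A morphism from an irreducible variety is \emph{generically injective} if it is birational onto the closure of its image. A \emph{$T$-leaf} is the union of the $T$-translates of a symplectic leaf.

An \emph{algebraic groupoid} $\cK\toto M$ consists of smooth varieties and algebraic structure maps, with smooth source and target maps $s,t$. The product $gg'$ is defined when $t(g)=s(g')$. We say that $\cK$ has \emph{connected fibres} if the fibres of $s$, and hence those of $t$, are connected. If in addition $M$ is irreducible, then so are $\cK$ and the varieties $\cK^{(k)}$ of composable $k$-tuples.

A section $a$ of $\Lie\cK$ defines a left invariant vector field $a^L$ tangent to the fibres of $s$, and the anchor $\rho$ is induced by $t$. Accordingly, groups act on bases from the right. In a Poisson groupoid the graph of multiplication is coisotropic, $s$ is Poisson, and $t$ is anti-Poisson.

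We use two standard facts of local Lie theory; see \cite{CDW,CMS}, and \cite{LSX,BX} for the holomorphic setting.
\begin{enumerate}
\item[(L1)] A morphism between the Lie algebroids of two complex Lie groupoids integrates, near the units, to a holomorphic local morphism with a unique germ.
\item[(L2)] A holomorphic local groupoid with Lie algebroid $T^*Y$, where $Y$ is Poisson, carries near its units a unique multiplicative symplectic structure with $\{\,\cdot\,,t^*f\}=(df)^L$.
\end{enumerate}

\section{Poisson groupoids associated to $T$-Poisson varieties}\label{s:gen}

In this section $H$ is a torus with Lie algebra $\fh$, and $T\subset H$ is a subtorus with Lie algebra $\ft$. We fix a smooth irreducible affine variety $Y$ with a $T$-invariant Poisson structure, and assume that $Y$ has an open $T$-leaf.

\subsection{The Lie algebroid $A_Y$ and its integrations}
Let $A_Y=\ft\oplus T^*Y$ be the Lie algebroid in which $\xi\in\ft$ has as anchor the vector field of the action, $df$ has anchor $\{f,\cdot\}$, and
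\[
[\xi,\xi']=0,\qquad[\xi,df]=d(\xi f),\qquad [df,dg]=d\{f,g\}.
\]
There is a morphism to the abelian Lie algebra $\fh$,
\[
\phi:A_Y\to\fh,\qquad \phi(\xi)=(\xi,0),\qquad\phi(df)=(0,\ \eta\mapsto\eta f).
\]
The kernel of $(\rho,\phi)$ is the annihilator in $T^*Y$ of the image of $\rho$. Over the open $T$-leaf, therefore, $\rho$ is surjective and $(\rho,\phi)$ is injective.

\begin{definition}\label{d:int}
An \emph{$H$-integration} of $Y$ is an affine algebraic groupoid $\Gamma\toto Y$ with connected fibres and Lie algebroid $A_Y$ such that
\begin{enumerate}
\item[(i)] the inclusion of $\ft$ integrates to a morphism from the action groupoid $Y\rtimes T$ to $\Gamma$;
\item[(ii)] $\phi$ integrates to a morphism $\kappa:\Gamma\to H$;
\item[(iii)] $(s,t,\kappa):\Gamma\to Y\times Y\times H$ is generically injective.\hfill$\diamond$
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:ext}
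Let $\cK$ be an algebraic groupoid with connected fibres over an irreducible base, and let $\cK'$ be an affine algebraic groupoid. A rational map $\Phi:\cK\dashrightarrow\cK'$ that agrees near the units with a holomorphic local morphism is a morphism of algebraic groupoids.
\end{lemma}

\begin{proof}
A rational function on a smooth variety is regular wherever it is holomorphic. So the domain $\Omega$ of $\Phi$ contains the units, and it is dense in every fibre of $s$ and of $t$. Since $\cK^{(2)}$ is irreducible, $\Phi(g_1g_2)=\Phi(g_1)\Phi(g_2)$ as rational maps.

Given $g\in\cK$, a general $g_1$ with $s(g_1)=s(g)$ satisfies $g_1\in\Omega$ and $g_1^{-1}g\in\Omega$. The composite of $\Phi$ with the multiplication is then regular at $(g_1,g_1^{-1}g)$. Multiplication is a smooth morphism, so $\Phi$ is regular at $g$.
\end{proof}

It follows that an $H$-integration is unique. Indeed, by (L1) and (iii) two of them are birational through their local isomorphism, and Lemma \ref{l:ext} applies in both directions.

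\begin{lemma}\label{l:coc}
Let $\alpha$ be a character of $H$ with $\la\alpha,\alpha\ra\neq0$. Let $H\ltimes\CC$ be the group with Lie algebra $\fh\oplus\CC F$, where $[v,F]=-\la\alpha,v\ra F$.

1) $A_Y$ has a rational section $k_0$ with $\rho(k_0)=0$ and $\la\alpha,\phi(k_0)\ra=-1$.

2) Let $\Gamma$ be an algebraic groupoid with connected fibres and Lie algebroid $A_Y$ that satisfies {\rm(ii)}. Every Lie algebroid morphism $\phi+\nu F:A_Y\to\fh\oplus\CC F$ integrates to a morphism $\mu:\Gamma\to H\ltimes\CC$. There is a rational function $c$ on $Y$ such that
\begin{equation}\label{eq:mu}
\mu(g)=\exp(-c(s(g))F)\;\kappa(g)\;\exp(c(t(g))F).
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be the $\CC(Y)$-space of rational sections killed by $\rho$. It has dimension $\dim T$, and $\phi$ is injective on it. For $k=\xi+\omega\in K$ we have
\[
\la\phi(k),\phi(k)\ra=2\omega(\rho(\xi))=-2\omega(\rho(\omega))=0.
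\]
So $\phi(K)$ is Lagrangian. The vector $\alpha$ is not isotropic, so it is not orthogonal to $\phi(K)$. This proves 1).

Put $\nabla_a=\rho(a)-\la\alpha,\phi(a)\ra$, so that $\nabla_{k_0}=1$, and put $c=\nu(k_0)$. The morphism property says
\[
\nu([a,b])=\nabla_a\nu(b)-\nabla_b\nu(a).
\]
For $k\in K$ the bracket $[k,k_0]$ is killed by $\rho$ and $\phi$, so it vanishes. Hence $\nu(k)=-\la\alpha,\phi(k)\ra c$. For any section $a$ we have $[a,k_0]\in K$ and $\la\alpha,\phi([a,k_0])\ra=0$. Therefore
\[
0=\nu([a,k_0])=\nabla_ac-\nu(a).
\]
Over the domain of $c$, formula \eqref{eq:mu} defines a groupoid morphism with derivative $a\mapsto\phi(a)+(\nabla_ac)F=\phi(a)+\nu(a)F$. By (L1) and analytic continuation it agrees near every unit with the local integration of $\phi+\nu F$. Now apply Lemma \ref{l:ext}.
\end{proof}

\subsection{The Poisson structure}

\begin{theorem}\label{t:poisson}
Let $\Gamma$ be an $H$-integration of $Y$, and let $n=\dim Y$.

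1) $\Gamma$ carries an algebraic Poisson structure $\Pi$ of constant rank $2n$ that makes it a Poisson groupoid over $Y$. It is a single $T$-leaf for left translation by $T$.

2) $\mathcal G=\{(g,\zeta)\in\Gamma\times\ft^*:\kappa(g)=\exp\zeta\}$ is a Stein holomorphic symplectic groupoid over $Y$.

3) If $H'=\exp\ft^*$ is a subtorus of $H$, then the leaf $\Sigma$ of $\Pi$ through the units is a connected component of $\kappa^{-1}(H')$. It is an affine algebraic symplectic groupoid over $Y$.
\end{theorem}

\begin{proof}
\emph{Step 1: construction near the units.}
By (i), $T$ acts on $\Gamma$ by left and right translations. Near the units write $\log\kappa=(w,v)\in\ft\oplus\ft^*$. Then $\cU=\{w=0\}$ is a local groupoid with Lie algebroid $T^*Y$, and we give it the symplectic structure of (L2). Conjugation by $T$ preserves $\cU$. It induces the natural action on $T^*Y$, because $[\xi,df]=d(\xi f)$. By uniqueness in (L2) it is symplectic.

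Define $\Pi$ near the units by requiring the local isomorphism $T\times\cU\to\Gamma$, $(\tau,g)\mapsto\tau g$, to be Poisson, where $T$ has the zero Poisson structure. Then $\Pi$ is invariant under left and right translation by $T$, inversion is anti-Poisson, and $\{\,\cdot\,,t^*f\}=(df)^L$. The graph of multiplication meets each leaf $\tau_1\cU\times\cU\tau_2\times\tau_1\cU\tau_2$ in a translate of the Lagrangian graph of $\cU$. It is therefore coisotropic near the units.

\emph{Step 2: $\Pi$ is rational.}
The map $s$ is Poisson, $t$ is anti-Poisson, $\{s^*f,t^*g\}=0$, and the components of $w$ are Casimirs. For $\eta\in\ft$ put $v_\eta=v(\eta)$. Then
\[
\{v_\eta,t^*f\}=(df)^Lv_\eta=t^*(\eta f),
\]
and inversion gives $\{v_\eta,s^*f\}=s^*(\eta f)$. By the Jacobi identity, $\{v_\eta,v_{\eta'}\}$ commutes with every $t^*f$, so it is constant on the $s$-fibres of $\cU$. It vanishes on the units, since they are Lagrangian in $\cU$ and $v$ vanishes on them. Hence $\{v_\eta,v_{\eta'}\}=0$.

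The algebra generated by the functions $s^*f$, $t^*f$ and the characters of $\kappa$ is thus closed under the bracket. By (iii) it generates $\CC(\Gamma)$. So $\Pi$ is a rational bivector field on $\Gamma$, regular along the units.

\emph{Step 3: $\Pi$ is regular and multiplicative.}
The vector fields $(df)^L$ and $\xi^L$ preserve $\Pi$ and span the tangent spaces of the $s$-fibres. Their local flows preserve the polar locus of $\Pi$, which is therefore a union of $s$-fibres. It contains no unit, so it is empty. The identities of Step 1 and the coisotropy of the graph now hold everywhere, because $\Gamma$ and $\Gamma^{(2)}$ are irreducible.

\emph{Step 4: the leaves.}
The $\ft$-valued form $dw$ extends to $\Gamma$ as a component of $\kappa^{-1}d\kappa$. Its components lie in $\ker\Pi^\#$, and $dw(\xi^L)=\xi$.

Conversely, a covector in $\ker\Pi^\#$ kills every $(df)^L$. After subtracting components of $dw$ it also kills every $\xi^L$, so it equals $s^*df$ for some $f$. Up to sign, $\Pi^\#(s^*df)$ is the image of $(df)^L$ under inversion. It vanishes at a point only if $s^*df$ does. So the leaves of $\Pi$ are those of the foliation $dw=0$, and they have dimension $2n$. This foliation is transverse to the $T$-orbits and $\Gamma$ is connected, so $\Gamma$ is a single $T$-leaf. This proves 1).

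\emph{Step 5: the symplectic groupoids.}
The restriction of $\kappa$ to each $s$-fibre is transverse to $\exp:\ft^*\to H$. So $\mathcal G$ is a complex Lie groupoid of dimension $2n$. It is closed in the Stein manifold $\Gamma\times\ft^*$. Its projection to $\Gamma$ is a groupoid morphism and a local isomorphism onto leaves, so $\mathcal G$ inherits a symplectic form. The tangent spaces of its graph of multiplication are the intersections of those of the graph of $\Gamma$ with the leaves of $\Gamma^3$. They are coisotropic of dimension $3n$, hence Lagrangian. This proves 2).

The same argument shows that the closed subvariety $\kappa^{-1}(H')$ is an algebraic symplectic groupoid. Its connected components are leaves. It remains to see that the component $\Sigma$ containing the units, which is stable under inversion, is closed under multiplication.

The smooth morphism $s:\Sigma\to Y$ has a section and $\Sigma$ is irreducible. Its fibres are therefore connected over a dense open set $Y'\subset Y$. If $(g,g')\in\Sigma^{(2)}$ and $s(g')\in Y'$, moving $g'$ to a unit within its fibre shows that $gg'\in\Sigma$. Such pairs are dense in $\Sigma^{(2)}$, which is smooth over $Y$. As $\Sigma$ is closed, 3) follows.
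\end{proof}

\section{The Poisson groupoids of Poisson CGL extensions}\label{s:cgl}

\subsection{Adjoining one coordinate}\label{ss:one}
Keep the setting of \S\ref{s:gen}. Let $T$ act on $X=Y\times\CC$ so that the last coordinate $x$ has weight $\beta$. Suppose that the bracket of $Y$ extends to a $T$-invariant Poisson bracket on $X$ with
\begin{equation}\label{eq:ore}
\{x,f\}=x\,h(f)+\delta(f),\qquad f\in\CC[Y],
\end{equation}
where $h\in\ft$, $\lambda=\beta(h)\neq0$, and $\delta$ is a locally nilpotent derivation of $\CC[Y]$. Then $\delta$ has weight $\beta$, and the Jacobi identity amounts to
\begin{equation}\label{eq:jac}
\delta\{f,g\}=\{\delta f,g\}+\{f,\delta g\}+h(f)\delta(g)-\delta(f)h(g).
\end{equation}
Put $\alpha=(-h,\beta)$ and $\alpha^\vee=-\alpha/\lambda$.

\begin{theorem}\label{t:step}
Assume that $\alpha$ is a character and $\alpha^\vee$ a cocharacter of $H$. If $Y$ has an $H$-integration $\Gamma$, then $X$ has an open $T$-leaf and an $H$-integration.
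\end{theorem}

We first describe $A_X$ in terms of $Y$. Consider the section $e=\lambda^{-1}(dx-xh)$ of $A_X$. From \eqref{eq:ore} one computes
\begin{equation}\label{eq:e}
\begin{gathered}
[\xi,e]=\beta(\xi)e,\qquad [e,df]=h(f)e+\lambda^{-1}\big(d(\delta f)-\delta(f)h\big),\\
\rho(e)=\lambda^{-1}\delta-x^2\partial_x,\qquad \phi(e)=-x\alpha^\vee.
\end{gathered}
\end{equation}
A section $a=\xi+\omega$ of $A_Y$, regarded as a section of $A_X$, satisfies
\begin{equation}\label{eq:ax}
\rho(a)x=\la\alpha,\phi(a)\ra\, x+\nu(a),\qquad\text{where }\nu(\xi+\omega)=-\omega(\delta).
\end{equation}
By \eqref{eq:e}, $L=A_Y\oplus\CC e$ is a Lie algebroid over $Y$ in which $e$ has anchor $\lambda^{-1}\delta$. As a vector bundle, $A_X$ is the pullback of $L$.

Let $G$ be the connected reductive group with maximal torus $H$, roots $\pm\alpha$ and coroots $\pm\alpha^\vee$. Write $\fg=\CC F\oplus\fh\oplus\CC E$, where $E$ and $F$ have weights $\alpha$ and $-\alpha$, and $[E,F]=\alpha^\vee$. Put
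\[
U=\exp\CC E,\qquad u_-(x)=\exp(xF),\qquad U_-=u_-(\CC),\qquad B=HU,\qquad B_-=HU_-.
\]
For $x\in\CC$ and $l\in G$ with $u_-(x)l\in BU_-$, write
\begin{equation}\label{eq:b}
u_-(x)\,l=b(x,l)\,u_-(x\cdot l),\qquad b(x,l)\in B.
\end{equation}
Thus $x\cdot l$ is the right action of $G$ on $B\backslash G=\mathbb P^1$, read in an affine chart. Let $b_0(x,l)$ be the $H$-component of $b(x,l)$. A calculation in $SL_2$ gives the following derivatives at $l=1$, where $v\in\fh$:
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
 & F & v & E\\ \hline
x\cdot l & \partial_x & \la\alpha,v\ra x\partial_x & -x^2\partial_x\\
b_0(x,l) & 0 & v & -x\alpha^\vee
\end{array}
\end{equation}

Define $\psi:L\to\fg$ by $\psi(e)=E$ and $\psi(a)=\phi(a)+\nu(a)F$ for $a\in A_Y$. By \eqref{eq:e}, \eqref{eq:ax} and \eqref{eq:table}, a section of $L$ acts on $x$ through $\psi$.

The map $\psi$ is a Lie algebroid morphism. For its $\mathfrak{sl}_2$-component this holds because the anchor of $A_X$ preserves brackets and $\mathfrak{sl}_2$ acts faithfully on the line. Its central component is the morphism $\phi:A_X\to\fh$ taken modulo $\CC\alpha^\vee$. Consequently $A_X$ is the action Lie algebroid of $L$ acting on $Y\times\CC$ through $\psi$.

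\begin{proposition}\label{p:glue}
There are an affine algebraic groupoid $\cL\toto Y$ with connected fibres and Lie algebroid $L$, and morphisms $\Gamma\to\cL$ and $\hat\mu:\cL\to G$ integrating $A_Y\subset L$ and $\psi$, such that $(s,t,\hat\mu)$ is generically injective.
\end{proposition}

Proposition \ref{p:glue} is proved in Appendix \ref{app:A}.

\begin{proof}[Proof of Theorem \ref{t:step}]
For $k_0$ as in Lemma \ref{l:coc}, the anchor of $k_0$ on $X$ is $(\nu(k_0)-x)\partial_x\ne0$. So the anchor of $A_X$ is generically surjective, and $X$ has an open $T$-leaf. Define
\[
\Gamma_X=\{(x,g)\in\CC\times\cL:\ u_-(x)\hat\mu(g)\in BU_-\}.
\]
This variety is affine, because $\cL$ and $BU_-$ are. It is a groupoid over $X$: the arrow $(x,g)$ goes from $(s(g),x)$ to $(t(g),x\cdot\hat\mu(g))$, and products are taken in $\cL$. Its $s$-fibres are non-empty open subsets of those of $\cL$, so they are connected. Its Lie algebroid is the action Lie algebroid $A_X$.

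We check the conditions of Definition \ref{d:int}. The composite $Y\rtimes T\to\Gamma\to\cL\to G$ is the projection to $T$, by (L1). Since $x\cdot\tau=\tau^\beta x$ for $\tau\in T$, condition (i) follows.

By \eqref{eq:b}, the map $(x,g)\mapsto b(x,\hat\mu(g))$ is a groupoid morphism $\Gamma_X\to B$. Let $\kappa_X$ be its $H$-component. By \eqref{eq:table} and \eqref{eq:e}, $\kappa_X$ integrates $\phi$. This is (ii).

Apply Lemma \ref{l:coc} to $X$, with $-\alpha$ in place of $\alpha$. It shows that $b(x,\hat\mu(g))$ is a rational function of the source, the target and $\kappa_X$. By \eqref{eq:b} the same is true of $\hat\mu(g)$. Since $(s,t,\hat\mu)$ is generically injective on $\cL$, condition (iii) follows.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
The group $T$, with its inclusion in $H$, is an $H$-integration of a point. Applying Theorem \ref{t:step} $n$ times gives an $H$-integration $\Gamma$ of $X$. Its fibres are connected, so its orbits are the leaves of $A_X$, which are the $T$-leaves of $X$. Parts 1)--3) now follow from Theorem \ref{t:poisson}.

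Suppose that all $\beta_j(h_k)$ are rational and all Cartan numbers are integers. After changing $h_k$ by an element of $\ft$ that acts trivially, we may assume that $h_k\in\ft_\QQ$. Choose a lattice $M$ of full rank in $\ft_\QQ\oplus\ft^*_\QQ$ that pairs integrally with every $\alpha_k^\vee$. The lattice $M+\sum_j\ZZ\alpha_j$ still has this property. It is the character lattice of a rational root torus. \qed

\subsection{Examples}\label{ss:ex}

\begin{example}
Let $\alpha_{i_1},\dots,\alpha_{i_n}$ be any sequence of simple roots of a symmetrizable generalized Cartan matrix. Let $(\,,)$ be the invariant form, and put $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. Lu and Matviichuk \cite{LMa} attach to these data a family of symmetric Poisson CGL extensions with $\beta_j(h_k)=(\beta_j,\beta_k)$. The Cartan numbers $2(\beta_j,\beta_k)/(\beta_k,\beta_k)$ are integers, since $\beta_k$ is a real root. Every member of the family thus has an affine algebraic symplectic groupoid.

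In finite type the family contains the generalized Schubert cells \cite[Theorem D]{LMa}. There one may take $H=T\times T$ for any choice of invariant form, through $(\xi,\zeta)\mapsto(\xi-\zeta^\#,\xi+\zeta^\#)$. Under this map $\alpha_k=(\beta_k,0)$ and $\alpha_k^\vee=(\beta_k^\vee,0)$, while $\ft$ and $\ft^*$ become the diagonal and the antidiagonal. \hfill$\diamond$
\end{example}

\begin{example}
The brackets $\{x_1,x_2\}=x_1x_2$, $\{x_1,x_3\}=\sqrt2\,x_1x_3$, $\{x_2,x_3\}=0$ define a Poisson CGL extension with all $\delta_k=0$. By Theorem \ref{B} it has a root torus, so parts 1) and 2) of Theorem \ref{A} apply. Its general symplectic leaf $x_3=c\,x_2^{\sqrt2}$ is not constructible. In an algebraic symplectic groupoid every leaf of the base is the image of a component of an $s$-fibre, so no such groupoid exists here. Rationality therefore cannot be dropped from part 3). \hfill$\diamond$
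\end{example}

\section{Poisson Weyl algebras}\label{s:weyl}

\subsection{The Poisson CGL extension $X_d$}
Let $T=(\CC^\times)^3$ act on $X_d$ through the vector fields $\epsilon_i=q_i\partial_{q_i}-p_i\partial_{p_i}$. Adjoin the coordinates in the order $q_1,p_1,q_2,p_2,q_3,p_3$, with
\[
h_{q_i}=d_i\epsilon_i,\qquad \delta_{q_i}=0,\qquad h_{p_i}=\sum_{j\le i}d_j\epsilon_j,\qquad \delta_{p_i}=d_if_{i-1}\partial_{q_i},
\]
where $f_0=1$. Induction on $i$ gives
\begin{equation}\label{eq:fi}
\{f_i,\cdot\}=f_i\sum_{j\le i}d_j\epsilon_j,
\end{equation}
and \eqref{eq:fi} for $i-1$ gives \eqref{eq:jac} for $\delta_{p_i}$. So \eqref{eq:weyl} is a Poisson CGL extension, with eigenvalues $d_i$ at $q_i$ and $-d_i$ at $p_i$. It is symmetric in the order $q_3,q_2,q_1,p_1,p_2,p_3$.

\subsection{Proof of Theorem \ref{C}}
For two distinct coordinates, the numerator of the Cartan number vanishes unless one of them is $p_i$ and the other is $q_j$ or $p_j$ with $j<i$. In that case it equals $\pm d_j$. The Cartan numbers are therefore integers if $d_i$ divides $d_j$ for all $j<i$. Theorem \ref{A} gives a) $\Rightarrow$ b) $\Rightarrow$ c), and c) $\Rightarrow$ d) is clear.

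Assume d), and let $\cK$ be such a groupoid. On $X'=\{f_3\ne0\}$ consider the section $a=d\log f_3$ of $T^*X_d$. By \eqref{eq:fi} its anchor is $\sum_jd_j\epsilon_j$, which is complete on $X'$. Hence $a^L$ is complete on $t^{-1}(X')$.

Flowing the units along $a^L$ for time $z=2\pi\sqrt{-1}/d_3$ gives a holomorphic section $\sigma:X'\to\cK$ of $s$. Since $d_3$ divides $d_1$, the map $t\circ\sigma$ fixes $q_1,p_1,q_3,p_3$. It multiplies $q_2$ and $p_2$ by $e^{zd_2}$ and $e^{-zd_2}$.

Let $W=X'\cap\{q_2=p_2=0\}$, a connected manifold containing $0$. On $W$ we have $s\circ\sigma=t\circ\sigma=\mathrm{id}$. Moreover $\sigma(0)=1_0$, because $a$ vanishes at $0$. The Poisson structure is non-degenerate at $0$, so $(s,t)$ is injective near $1_0$. Thus $\sigma(w)=1_w$ for $w\in W$ near $0$. As $\cK$ is Hausdorff, the identity theorem gives $\sigma(w)=1_w$ on all of $W$.

Choose $w\in W$ with $f_1(w)=0$; this is possible with $p_3q_3\neq0$. The section $\sigma$ and the unit section both pass through $1_w$. The difference of their differentials at $w$ therefore takes values in $\ker ds$. Applying $dt$, we find that $d(t\circ\sigma)_w-\mathrm{id}$ takes values in the image of the anchor at $w$.

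But $f_2(w)=0$, so $\{q_2,\cdot\}$ vanishes at $w$ by \eqref{eq:weyl}. Thus $dq_2$ annihilates the image of the anchor at $w$. It follows that $e^{zd_2}=1$, which is a). \qed

\appendix

\section{The groupoid $\cL$}\label{app:A}

We keep the notation and hypotheses of \S\ref{ss:one}. The groupoid $\cL$ will be glued from copies of $U\times\Gamma$, in the way that $G$ is covered by translates of its big cell $UB_-$.

\subsection{Some auxiliary lemmas}
By Lemma \ref{l:coc}, $\psi|_{A_Y}$ integrates to a morphism $\mu:\Gamma\to B_-$ with $H$-component $\kappa$. Let $P=Y\times Y\times G$ be the product of the pair groupoid of $Y$ and the group $G$. The morphism
\[
j=(s,t,\mu):\Gamma\longrightarrow P
\]
is generically injective by (iii).

Let $\exp(zE)\in U$ act on $Y$ from the right by the time $z$ flow of $\lambda^{-1}\delta$. This action is algebraic because $\delta$ is locally nilpotent. Multiplication by the arrows $(y,yu,u)$ gives left and right actions of $U$ on $P$:
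\[
u\,(y,y',l)\,u'=(yu^{-1},\ y'u',\ ulu').
\]

The morphism $(\rho,\psi):L\to\Lie P=TY\oplus\fg$ is injective over a dense open subset of $Y$. So the sections of $L$ form a subspace of those of $\Lie P$, and this subspace is stable under $[e,\cdot\,]$. Conjugation by $U$ is a locally finite action on the sections of $\Lie P$, generated up to sign by $[e,\cdot\,]$. It therefore induces an algebraic action $\Ad$ of $U$ on the vector bundle $L$.

Consider
\[
O=\{(u,g,u')\in U\times\Gamma\times U:\ u\,\mu(g)\,u'^{-1}\in B_-\}.
\]
This is a groupoid over $Y\times U$, in which $(u,g,u')$ goes from $(s(g),u)$ to $(t(g),u')$. Forgetting $u'$ identifies $O$ with the open set $\{u\mu(g)\in B_-U\}$ of $U\times\Gamma$. So $O$ is an algebraic groupoid with connected fibres.

\begin{lemma}\label{l:xi}
There is a morphism of algebraic groupoids $\Xi:O\to\Gamma$ with $j(\Xi(u,g,u'))=u\,j(g)\,u'^{-1}$.
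\end{lemma}

\begin{proof}
The right hand side defines a morphism $\Xi_0:O\to P$ that covers the submersion $(y,u)\mapsto yu^{-1}$. Identify the fibre of $\Lie O$ at $(y,u)$ with that of $A_Y$ at $y$. The derivative of $\Xi_0$ sends $a$ to the image in $\Lie P$ of $\Ad_ua-ce$, where $c$ is the scalar that makes the $E$-component vanish. Thus $\Ad_ua-ce$ is the $A_Y$-component of $\Ad_ua\in A_Y\oplus\CC e$.

We obtain a bundle map $\Lie O\to A_Y$ whose composite with $\Lie j$ is $\Lie\Xi_0$. It is a Lie algebroid morphism over the dense open set where $\Lie j$ is injective, and hence everywhere. By (L1) it integrates near the units to a holomorphic map $\Xi$ with $j\circ\Xi=\Xi_0$. In particular $\Xi_0(O)$ lies in the closure $I$ of $j(\Gamma)$.

Let $I'\subset I$ be a dense open set over which $j$ is an isomorphism. Since $\Xi_0(1,g,1)=j(g)$, the set $\Xi_0^{-1}(I')$ is non-empty, and hence dense in $O$. On it $\Xi=j^{-1}\circ\Xi_0$. So $\Xi$ is rational, and Lemma \ref{l:ext} applies.
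\end{proof}

We will repeatedly use the following observation.
\begin{enumerate}
\item[$(*)$] Let $\iota:Z\to P$ be generically injective, and let $V$ be irreducible. If two morphisms $V\to Z$ have the same composite with $\iota$, and one of them is dominant, then they are equal.
\end{enumerate}

For $m\in U$ put $G_m=UB_-m$. These are affine open subsets of $G$. Each element of $G$ lies in $G_m$ for all but at most one $m$. Let $\cL_m$ be a copy of $U\times\Gamma$, with the map
\[
j_m:\cL_m\longrightarrow P,\qquad j_m(u,g)=u\,j(g)\,m.
\]
The $G$-component of $j_m(u,g)$ lies in $G_m$ and determines $u$. So $j_m$ is generically injective.

\begin{lemma}\label{l:glue}
The $\cL_m$ glue to a smooth irreducible affine variety $\cL$, and the $j_m$ glue to a generically injective morphism $(s,t,\hat\mu):\cL\to P$. Denote by $[u,g,m]$ the point $(u,g)$ of $\cL_m$. Then $(u,g,m)\mapsto[u,g,m]$ is a morphism, and
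\begin{equation}\label{eq:unit}
[u,1_y,u^{-1}]=[1,1_{yu^{-1}},1].
\end{equation}
\end{lemma}

\begin{proof}
The element $u\mu(g)m$ lies in $G_{m'}$ exactly when $(u_1,g,m'm^{-1})\in O$ for some $u_1\in U$. This $u_1$ is unique and depends regularly on $(g,m,m')$. On this non-empty open subset of $\cL_m$, define a map to $\cL_{m'}$ by
\begin{equation}\label{eq:trans}
(u,g)\longmapsto\big(uu_1^{-1},\ \Xi(u_1,g,m'm^{-1})\big).
\end{equation}
By Lemma \ref{l:xi} it carries $j_m$ to $j_{m'}$. It is thus generically injective, and dominant for dimension reasons. By $(*)$ the maps \eqref{eq:trans} are mutually inverse and satisfy the cocycle condition.

Gluing gives a smooth irreducible scheme $\cL$ with a morphism $(s,t,\hat\mu)$ to $P$ such that $\hat\mu^{-1}(G_m)=\cL_m$. Two charts cover $\cL$, and $\hat\mu$ is an affine morphism to the affine variety $G$. So $\cL$ is an affine variety.

The map $(u,g,m)\mapsto[u,g,m]$ is a morphism because \eqref{eq:trans} is regular in $m$. Equation \eqref{eq:unit} is \eqref{eq:trans} with $m=u^{-1}$, $m'=1$ and $u_1=u$, since $\Xi$ preserves units.
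\end{proof}

\subsection{Proof of Proposition \ref{p:glue}}
Define the units of $\cL$ by $1_y=[1,1_y,1]$. They lie in every chart. On $\cL_m$ we have $t[u,g,m]=t(g)m$. So $t$ is smooth, and its fibre over $y$ meets $\cL_m$ in an irreducible set containing $1_y$. The fibres of $t$ are therefore connected.

Define inversion and division in the charts by
\[
[u,g,m]^{-1}=[m^{-1},g^{-1},u^{-1}],\qquad
[u_1,g_1,m]\,[u_2,g_2,m]^{-1}=[u_1,\ g_1g_2^{-1},\ u_2^{-1}].
\]
Any two points of $\cL$ lie in a common chart, so the second formula covers all pairs with the same target. These pairs form an irreducible variety. Both formulas are dominant morphisms that lift the corresponding operations of $P$. By $(*)$ they agree on overlaps, and inversion is an involution. In particular $s$ is smooth with connected fibres.

The product of two composable arrows is the first divided by the inverse of the second. The unit laws, and then associativity, follow from those of $P$ by $(*)$. The law $\gamma\gamma^{-1}=1_{s(\gamma)}$ is \eqref{eq:unit}. Hence $\cL$ is an affine algebraic groupoid with connected fibres. Both $\cL\to P$ and $\Gamma\to\cL$, $g\mapsto[1,g,1]$, are groupoid morphisms.

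The chart $\cL_1=U\times\Gamma$ identifies the vector bundle $\Lie\cL$ with $\CC e\oplus A_Y=L$. Under this identification the derivative of $\cL\to P$ is $(\rho,\psi)$. This map is injective over a dense open set, so the brackets of $\Lie\cL$ and $L$ agree. \qed

\section{Root tori in the simply laced case}\label{app:B}

\subsection{Some auxiliary lemmas}
Let $Y$ and $X=Y\times\CC$ be as in \eqref{eq:ore}; no torus $H$ is needed here. Let $V$ be an irreducible $T$-stable Poisson subvariety. A non-zero $f\in\CC(V)$ \emph{has weight} $\chi=(\eta,\zeta)\in\fh$ if
\[
\xi f=\zeta(\xi)f\quad(\xi\in\ft),\qquad \{g,f\}=\eta(g)f\quad(g\in\CC(V)).
\]
Any two weights that occur on the same $V$ are orthogonal. Indeed, $\{f_1,f_2\}/f_1f_2$ equals both $\zeta_1(\eta_2)$ and $-\zeta_2(\eta_1)$.

By \cite[\S3]{GL}, the Cauchon map
\[
\theta(f)=\sum_{i\ge0}\frac{\delta^i(f)}{i!\,(-\lambda x)^{i}}
\]
is a $T$-equivariant Poisson homomorphism $\CC[Y]\to\CC[X][x^{-1}]$ with $\{x,\theta(f)\}=x\,\theta(hf)$. If $V\subset Y$ is also $\delta$-stable, $\theta$ induces a map $\CC(V)\to\CC(V)(x)$ whose image generates $\CC(V)(x)$ together with $x$.

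\begin{lemma}\label{l:wt}
Let $V\subset Y$ be $\delta$-stable, let $f\in\CC(V)$ have weight $\chi$, and put $m=\la\chi,\alpha^\vee\ra$.

1) If $\delta$ is non-zero on $V$, then $m$ is the order of $\theta(f)$ at $x=0$. In particular $m\in\ZZ$.

2) If $m\in\ZZ$, then $x^{-m}\theta(f)$ has weight $\chi-m\alpha$ on $V\times\CC$.
\end{lemma}

\begin{proof}
Write $\chi=(\eta,\zeta)$, so that $\lambda m=\zeta(h)-\beta(\eta)$. We claim that
\[
\frac{\{g,\theta(f)\}}{\theta(f)}-m\,\frac{\{g,x\}}{x}=(\eta+mh)(g),\qquad g\in\CC(V)(x).
\]
Both sides are derivations in $g$. They agree at $g=x$, where both equal $\zeta(h)x$. They agree on the image of $\theta$ by the properties of $\theta$. This proves the claim, and 2) follows.

For 1), take $g\in\CC[V]$ with $\delta(g)\ne0$ and expand at $x=0$. The coefficient of $x^{-1}$ is $\delta(g)(m-\operatorname{ord}\theta(f))$ on the left and zero on the right.
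\end{proof}

\subsection{Proof of Theorem \ref{B}}
We may assume that $T$ acts faithfully. Let $r=\dim T$. We prove by induction on $n$ that, for a suitable choice of the $h_k$ with all $\lambda_k=\pm1$, there are
\begin{enumerate}
\item[(a)] irreducible polynomials $y_1,\dots,y_r$ with weights $\varpi_1,\dots,\varpi_r$ on $X$, and
\item[(b)] weights $\gamma_i$ of rational functions on the divisors $D_i=\{y_i=0\}$,
\end{enumerate}
such that the $\varpi_i$ and $\gamma_i$ form a basis of an integral unimodular lattice $\Lambda\subset\fh$ containing every $\alpha_k$.

Orthogonality of weights gives $\la\varpi_i,\varpi_j\ra=0$ for all $i,j$, and $\la\varpi_i,\gamma_j\ra=0$ for $i\ne j$. So unimodularity means that $\la\varpi_i,\gamma_i\ra=\pm1$. The case $n=0$ is trivial. Suppose the data are given for $Y=\operatorname{Spec}R_{n-1}$ and the torus acting faithfully on it, and write $x,h,\delta,\beta,\lambda$ for $x_n,h_n,\delta_n,\beta_n,\lambda_n$.

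\emph{Case 1: $\delta=0$.}
By maximality, $\ft=\ft_Y\oplus\CC\epsilon$, where $\epsilon=x\partial_x$ and $\ft_Y$ kills $x$. Let $h^0\in\ft_Y$ be the restriction of $h$ to $Y$. The polynomial $x$ has weight $\varpi=(-h^0,\beta)$. The constant function $1$ on $\{x=0\}$ has weight $\gamma=(\epsilon,0)$. These two vectors are isotropic, and $\la\varpi,\gamma\ra=1$. The map
\[
\iota(\eta,\zeta)=(\eta+\zeta(h^0)\epsilon,\ \zeta)
\]
is an isometry from $\ft_Y\oplus\ft_Y^*$ onto their orthogonal complement.

A function of weight $\chi$ on $V\subset Y$ has weight $\iota(\chi)$ on $V\times\CC$. Choose $h_n=h^0+\epsilon$, and extend $h_k$ for $k<n$ to $h_k-\beta_k(h^0)\epsilon$. These choices are compatible with the bracket. They give $\lambda_n=1$ and $\alpha_n=\varpi-\gamma$, and they replace $\alpha_k$ by $\iota(\alpha_k)$. The lattice $\iota(\Lambda)\oplus\ZZ\varpi\oplus\ZZ\gamma$ has the required properties.

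\emph{Case 2: $\delta\ne0$.}
Now $\beta$ is a combination of the earlier weights, so $\ft=\ft_Y$. Also $\alpha^\vee=\pm\alpha$. We first show that $\alpha\in\Lambda$.

By Lemma \ref{l:wt}, $-\la\varpi_i,\alpha^\vee\ra$ is the largest integer $l$ with $\delta^l(y_i)\ne0$. The $\varpi_i$ span a Lagrangian subspace and $\alpha$ is not isotropic, so $\delta(y_p)\ne0$ for some $p$. Since $\delta$ is locally nilpotent, $y_p$ does not divide $\delta(y_p)$. Reducing \eqref{eq:jac} for the pair $(g,y_p)$ modulo $y_p$ shows that $\delta(y_p)$ has weight $\varpi_p+\alpha$ on $D_p$. This weight is orthogonal to itself, to $\gamma_p$, and to $\varpi_i$ for $i\ne p$. Hence
\[
\la\varpi_p,\alpha^\vee\ra=-1,\qquad \la\gamma_p,\alpha\ra=\pm1,\qquad \la\varpi_i,\alpha\ra=0\quad(i\ne p).
\]
In particular $\delta^2(y_p)=0$, and $\delta(y_i)=0$ for $i\neq p$.

Fix $i\ne p$ and write $\delta=y_i^l\delta'$, where the derivation $\delta'$ is non-zero on $D_i$. It kills $y_i$ and is locally nilpotent. The coordinate $x'=x/y_i^l$ defines another extension of the form \eqref{eq:ore}, with derivation $\delta'$ and root $\alpha'=\alpha-l\varpi_i$. Its eigenvalue is again $\lambda$, since $\la\alpha',\alpha'\ra=\la\alpha,\alpha\ra$. Lemma \ref{l:wt} for this extension and $V=D_i$ gives $\la\gamma_i,\alpha'\ra\in\ZZ$, and so $\la\gamma_i,\alpha\ra\in\ZZ$. Thus $\alpha$ pairs integrally with a basis of the unimodular lattice $\Lambda$, and $\alpha\in\Lambda$.

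It remains to produce the data (a) and (b) for $X$. For $i\ne p$ keep $y_i$. By Lemma \ref{l:wt} it has weight $\varpi_i$ on $X$, and the weight $\gamma_i-\la\gamma_i,\alpha^\vee\ra\alpha$ occurs on $D_i\times\CC$. Replace $y_p$ by
\[
y_p'=x\,\theta(y_p)=x\,y_p-\lambda^{-1}\delta(y_p).
\]
This polynomial is irreducible and has weight $\varpi_p+\alpha$. The projection $\{y_p'=0\}\to Y$ is birational, Poisson and $T$-equivariant. So the weight $\varpi_p$ occurs on $\{y'_p=0\}$, and we take it as the new $\gamma_p$.

All the new vectors lie in $\Lambda$. The pairings $\la\varpi_i,\gamma_i\ra$ are unchanged for $i\ne p$, and $\la\varpi_p+\alpha,\varpi_p\ra=\lambda=\pm1$. So the new vectors again form a basis of $\Lambda$. This completes the induction.

Let $H$ be the torus whose character and cocharacter lattices are both $\Lambda$. Every $\alpha_k$ and every $\alpha_k^\vee=\pm\alpha_k$ lies in $\Lambda$. The $\ft^*$-components of the $\varpi_i$ and $\gamma_i$ are weights of rational functions for $T$, so they are characters of $T$. Hence $\Lambda\cap\ft$ has rank $r$, and $H$ is a root torus.

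Finally, suppose that $\beta_j(h_k)\in\QQ$ for all $j<k$. Then every $h^0$ in Case 1 is rational, so $\Lambda\subset\ft_\QQ\oplus\ft_\QQ^*$ and $H$ is rational. The last assertion of Theorem \ref{B} follows from Theorem \ref{A}. \qed

\end{document}
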